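\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\begin{frontmatter}
\title{Spatio-temporal bounds for diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured that the fluctuation in the density of states of a disordered system acts as the noise of a generalized Langevin equation, and so fixes the diffusion exponent $\alpha$. We disprove this for the Heisenberg chain and prove what holds instead. Spectral fluctuations of relative variance $L^{\beta-1}$ in chains of length $L$ imply $\alpha\ge(3-2\beta)/(3-\beta)$ for any stationary ergodic couplings bounded away from zero and infinity. If the inverse localization length is at least linear in the energy, they imply $\alpha\le1+\beta$. Both bounds are optimal. For Gaussian disorder with spectrum $k^{-\beta}$, $0\le\beta<1$, the exponent is exactly $(3-2\beta)/(3-\beta)$, rather than the reported $3/2$.
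\end{abstract}
\end{frontmatter}

\section{Introduction}

A wave packet explores a disordered medium little by little, whereas the energy levels depend on the whole sample at once. How much do the levels know about the motion? In this work we study that question for spin waves in a ferromagnetic chain.

The question arose from comparing two descriptions of diffusion. In the first, the disorder is \emph{temporal}. A velocity obeys the generalized Langevin equation
\begin{equation}
\dot A(t)=-\int_0^t\Gamma(t-t')A(t')\,dt'+F(t),\qquad
\Gamma(t)=\int\rho_n(\omega)\cos\omega t\,d\omega ,
\label{GLE}
\end{equation}
where $\rho_n$ is the noise density of states. If the Laplace transform of the memory behaves as $\tilde\Gamma(s)\sim s^\nu$ at small $s$, with $|\nu|<1$, the mean square displacement grows as $t^\alpha$ with $\alpha=1+\nu$~\cite{Morgado}.

In the second, the disorder is \emph{spatial}. In the spin-$1/2$ chain $-\sum_lJ_l\mathbf S_l\cdot\mathbf S_{l+1}$, one flipped spin evolves, up to a constant and the unit of time, under
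\begin{equation}
(H\psi)_l=J_l(\psi_l-\psi_{l+1})+J_{l-1}(\psi_l-\psi_{l-1}).
\end{equation}
Numerical integration gave $\alpha=3/2$ for independent couplings~\cite{Evangelou}. For couplings with power spectrum $k^{-\beta}$ it gave $\alpha=3/2$ when $\beta<1$ and $\alpha=2$ when $\beta>1$~\cite{Moura}. Vainstein, Morgado and Oliveira~\cite{VMO} conjectured that the two descriptions are linked by
\begin{equation}
\rho_n(E)=\rho_F(E),
\label{conj}
\end{equation}
where $\rho_F$ is the standard deviation of the density of states. They supported this numerically on the same chain~\cite{VMO,Vainstein}, and called for a classification of the systems in which it holds.

The rigorous results that we know for this chain concern independent couplings. Li, Wang and Zhang~\cite{LWZ} proved $\alpha\le9/5$, and growth of the moments of order above four. For a related mosaic operator with independent potentials, Nakano and Xia~\cite{NX} found exact exponents, among them $\alpha=1$; they also proved the corresponding bound $\alpha\ge1/2$ for every configuration. General upper bounds on transport have been drawn from transfer matrices~\cite{DT}, level spacings~\cite{BLS} and large deviations of Green functions~\cite{SS}. None of these works uses the variance of the spectrum or determines $\alpha$ for long-range correlated couplings.

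Can the fluctuations predict $\alpha$? We show that they confine it to an interval, and that $\rho_F$ cannot locate it within that interval. Section~\ref{s2} states the bounds, and Sec.~\ref{s3} explains and proves them. In Sec.~\ref{s4} we solve the correlated chain, disprove Eq.~(\ref{conj}) and show that the bounds are optimal. Section~\ref{s5} concludes.

\section{The bounds}\label{s2}

Let the couplings be stationary and ergodic, with $0<J_-\le J_l\le J_+$. We write $r_l=1/J_l$ and fix the unit of time by $\av{r_l}=1$. Brackets denote disorder averages and $\|\cdot\|_2$ the root mean square. The positive constants $c,C$ may change from line to line, but do not depend on time, length or energy. We write $a\asymp b$ if $c\le a/b\le C$, and put $E_+=4J_++1$.

As in the Langevin description, we work with a Laplace transform:
\begin{equation}
M(T)=\frac2T\int_0^\infty e^{-2t/T}\sum_xx^2\av{|(\delta_x,e^{-itH}\delta_0)|^2}\,dt ,\qquad
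\alpha=\lim_{T\to\infty}\frac{\ln M(T)}{\ln T}.
\end{equation}
If the mean square displacement is $\asymp t^\alpha$, then $M(T)\asymp T^\alpha$.

Let $H_L$ be the chain on the sites $1,\dots,L$ with free ends, and let $0<E_1<\dots<E_{L-1}$ be its nonzero levels. Define
\begin{equation}
K_L=\sum_jE_j^{-1},\qquad \cN_L(E)=\#\{j:E_j\le E\}.
\end{equation}
The integrated density of states is $N(E)=\lim\av{\cN_L(E)}/L$. It determines the inverse localization length, or Lyapunov exponent, through the Thouless formula
\begin{equation}
\gamma(z)=\int\ln|1-z/E|\,dN(E).
\label{thouless}
\end{equation}

\begin{thm}\label{T1}
Let $0\le\beta\le1$, and suppose that $\Var K_L\le CL^{3+\beta}$ for all $L$. Then
\[
M(T)\ge c\,T^{(3-2\beta)/(3-\beta)}\qquad(T\ge1).
\]
\end{thm}

\begin{thm}\label{T2}
Let $0\le\beta\le1$. Suppose that $\Var\cN_L(E)\le C(1+EL^{1+\beta})$ for all $L$ and $E>0$, and that $\gamma(E)\ge cE$ for $0<E\le E_+$. Then
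\[
M(T)\le C\,T^{1+\beta}\ln^4T\qquad(T\ge2).
\]
\end{thm}

Since $K_L\asymp L^2$ and $\cN_L(E)$ is of order $L\sqrt E$, both variance conditions describe spectral fluctuations of relative variance $L^{\beta-1}$. When the two theorems apply,
\begin{equation}
\boxed{\ \frac{3-2\beta}{3-\beta}\le\alpha\le1+\beta\ }
\label{main}
\end{equation}
for all limit points of $\ln M/\ln T$. No independence or mixing is assumed. At $\beta=0$ the bounds meet, so fluctuations of central-limit size force normal diffusion. The uniform chain shows that some condition on $\gamma$ is needed in Theorem~\ref{T2}.

\section{Considerations about the bounds}\label{s3}

The following picture is only a guide to the proofs. A spin wave of small wave number $k$ has velocity of order $k$. Perturbation theory gives it a localization length $k^{\beta-2}$~\cite{IK,Russ}. At time $t$ it still moves freely if $k<\kappa=t^{-1/(3-\beta)}$. These waves carry a weight $\kappa$ and have travelled a distance $\kappa t$, which gives $\kappa^3t^2=t^{(3-2\beta)/(3-\beta)}$. For $\beta=0$ this is the balance used in~\cite{NX}.

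A stretch of length $L$ can also be transparent by accident, but only if its spectrum is far from average. The probability of this is at most of order $L^{\beta-1}$, and such stretches contribute at most $t^2t^{\beta-1}$.

\subsection{Standard facts}

Let $G(x,y;z)=(\delta_x,(H-z)^{-1}\delta_y)$, with $z=E+i\eta$ and $\eta=1/T$. Parseval's identity gives
\begin{equation}
M(T)=\frac\eta\pi\int\sum_xx^2\av{|G(0,x;z)|^2}\,dE .
\label{parseval}
\end{equation}
The function $\gamma$ is nonnegative, and harmonic off $[0,\infty)$. There the solution of $Hu=zu$ that decays at $+\infty$ satisfies $\av{\ln|u_l/u_{l+1}|}=\gamma(z)$~\cite{PF,Teschl}. The constant in Eq.~(\ref{thouless}) is fixed by $\gamma(0)=0$.

The two lowest coefficients of $\det(H_L+s)$ count spanning trees and two-component forests. They give Kirchhoff's identities
\begin{equation}
\prod_jE_j=L\prod_{l=1}^{L-1}J_l,\qquad K_L=\frac1L\sum_{l=1}^{L-1}l(L-l)\,r_l .
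\label{kirch}
\end{equation}
Comparison with a uniform chain, and the fact that cutting a bond is a rank-one perturbation, give
\begin{equation}
\cN_L(E)\le CL\sqrt E,\quad N(E)\le C\sqrt E,\quad |\av{\cN_L(E)}-LN(E)|\le2 .
\label{count}
\end{equation}

\subsection{Proof of Theorem~\ref{T1}}

\emph{Negative energies.} Let $\Sigma$ be the spectral measure of the stationary sequence $w_l=r_l-1$. The Fourier transform of the weights in $K_L$ has modulus at least $cL^2$ for $|q|\le1/L$. The hypothesis thus gives $\Sigma([-q,q])\le Cq^{1-\beta}$. For $0<\kappa\le1$ put $\phi_l=\sum_{i\ge0}(1-\kappa)^iw_{l+i}$. Summing over dyadic ranges of $q$,
\begin{equation}
\|\phi_l\|_2^2\le C\int\frac{d\Sigma(q)}{\kappa^2+q^2}\le C\kappa^{-1-\beta}.
\end{equation}

Let $u$ be the decaying solution at $z=-\kappa^2$, and $j_l=J_l(u_l-u_{l+1})$ its flux, so that $j_{l-1}=j_l+\kappa^2u_l$. The ratios $m_l=u_l/j_{l-1}$ and $n_l=u_l/j_l$ are stationary and satisfy
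\begin{equation}
n_l=r_l+m_{l+1},\qquad m_l=\frac{n_l}{1+\kappa^2n_l}.
\label{riccati}
\end{equation}
Here $m_l$ is the Green function at the free end of the half chain $[l,\infty)$. Operator comparison with uniform chains therefore gives $m_l\asymp n_l\asymp1/\kappa$.

Let $m^0,n^0$ be the values for $r_l\equiv1$. By Eq.~(\ref{riccati}),
\[
m_l-m^0=b_l(w_l+m_{l+1}-m^0),\qquad b_l=\frac1{(1+\kappa^2n_l)(1+\kappa^2n^0)},
\]
with $1-b_l\asymp\kappa$. Hence $y_l=m_l-m^0-\phi_l$ obeys
\[
y_l=b_ly_{l+1}+(b_l-1)\phi_l+\kappa b_l\phi_{l+1}.
\]
By stationarity $\|y_l\|_2\le(1-c\kappa)\|y_l\|_2+C\kappa\|\phi_l\|_2$, and so
\begin{equation}
\|m_l-m^0\|_2^2\le C\kappa^{-1-\beta}.
\label{mvar}
\end{equation}

Put $t_l=\ln(j_{l-1}/j_l)=\ln(1+\kappa^2n_l)$. Then $\av{t_l}=\gamma(-\kappa^2)$ and $\kappa^2(n_l-m_l)=4\sinh^2(t_l/2)$. Since $\av{n_l-m_l}=\av{r_l}=1$, we obtain the exact relation
\[
\av{4\sinh^2(t_l/2)}=\kappa^2 .
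\]
Now $0\le4\sinh^2(t_l/2)-t_l^2\le C\kappa^4$, and $\Var t_l\le\kappa^4\Var n_l\le C\kappa^{3-\beta}$. It follows that
\begin{equation}
0\le1-\gamma(-\kappa^2)/\kappa\le C\kappa^{1-\beta}.
\label{neg}
\end{equation}

\emph{A sum rule.} We transfer this to positive energies in the spirit of the sum rules of Deift and Killip~\cite{DK}. The function $\gamma(k^2)$ is nonnegative and harmonic for $\im k>0$, and grows logarithmically. So there is a positive measure $\tau$ with
\[
\gamma\big((q+iy)^2\big)=\int\frac{y\,d\tau(p)}{(p-q)^2+y^2}.
\]
Take $q=0$ and $y=\kappa$. The left inequality in (\ref{neg}) gives $\int p^{-2}d\tau\le1$ as $\kappa\to0$. The right one then gives
\[
\int\frac{\kappa^2\,d\tau(p)}{p^2(p^2+\kappa^2)}\le C\kappa^{1-\beta},
\qquad\text{whence}\qquad\tau([-4\kappa,4\kappa])\le C\kappa^{3-\beta}.
\]
Choose $\kappa$ by $\kappa^{3-\beta}=\eta$, so that $\eta\le\kappa^2$, and let a bar denote the mean over $E\in[\kappa^2,2\kappa^2]$. In this window $\sqrt z=q+iy$ has $\kappa\le q\le2\kappa$, $y\asymp\eta/\kappa$ and $dE/dq\asymp\kappa$. The mean of the Poisson kernel is at most $C/\kappa$ for all $p$, and at most $C\eta/(\kappa p^2)$ for $|p|>4\kappa$. Therefore
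\begin{equation}
\overline{\gamma(z)}\le C\kappa^{2-\beta}+C\eta/\kappa\le C\kappa^{2-\beta}.
\label{gbar}
\end{equation}

\emph{Propagation.} The function $Y(z)=-1/G(0,0;z)$ has positive imaginary part in the upper half plane. Hence $V=\ln|i+Y/\kappa|$ is harmonic and nonnegative there, and $V\ge\ln|Y/\kappa|$. Its Poisson average over the line $\im z=\eta$ is at most its value above that line, so $\overline V\le CV(is)$ with $s=\eta+\kappa^2$. The spectral theorem and comparison with a uniform chain give
\[
\sqrt2\,|G(0,0;is)|\ge G(0,0;-s)\ge c/\kappa .
\]
Thus $V(is)\le C$, and $\overline{\ln|G(0,0;z)|}\ge-\ln\kappa-C$ in every sample.

For $x>0$ we have $\av{\ln|G(0,x;z)|}=\av{\ln|G(0,0;z)|}-x\gamma(z)$. Jensen's inequality in both energy and disorder, with Eq.~(\ref{gbar}), yields
\[
\overline{\av{|G(0,x;z)|^2}}\ge c\kappa^{-2}\exp(-Cx\kappa^{2-\beta}).
\]
Equation~(\ref{parseval}) now gives $M(T)\ge c\eta\kappa^{-3(2-\beta)}=c\kappa^{2\beta-3}$, as claimed. \qed

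\subsection{Proof of Theorem~\ref{T2}}

Define the transmission across a segment, the end-to-end Green function of the isolated segment, and a linear statistic of its levels:
\begin{gather*}
\Theta_L=\eta^2\sum_{x\le0,\ y>L}|G(x,y;z)|^2,\qquad
G_L=(\delta_1,(H_L-z)^{-1}\delta_L),\\
S_L=\sum_j\ln|1-z/E_j| .
\end{gather*}

\begin{lem}\label{L1}
For $L\ge0$ we have $\Theta_L\le\min(1,4e^{-2\mu L})$, where $\mu=c\min(1,\im\sqrt z)$. For $L\ge2$ we have $\Theta_L\le CT^2|G_L|^2\le CT^4e^{-2S_L}$.
\end{lem}

\begin{pf}
The block $x\le0$, $y>L$ of $G$ has rank one. So $\Theta_L$ is $\eta^2$ times its squared operator norm, and $\Theta_L\le1$.

The exponential bound is a Combes--Thomas estimate~\cite{CT}. Let $X$ be the position, truncated to $[0,L]$. For a unit vector $\psi$ and $Q=(\psi,H\psi)$, expanding bond by bond gives
\[
|(\psi,e^{\mu X}He^{-\mu X}\psi)-Q|\le C(\mu^2+\mu\sqrt Q).
\]
With $y=\im\sqrt z$ we have $|Q-z|=|\sqrt Q-\sqrt z|\,|\sqrt Q+\sqrt z|\ge y\max(y,\sqrt Q)$. For our $\mu$, the numerical range of $e^{\mu X}He^{-\mu X}$ thus stays at distance at least $\eta/2$ from $z$. Hence $\|e^{\mu X}Ge^{-\mu X}\|\le2/\eta$, which gives the bound.

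Finally, apply the resolvent identity to remove the bond $(0,1)$ and then the bond $(L,L+1)$. This bounds the norm of the block by $2J_+^2T^2|G_L|$. By Cramer's rule and Eq.~(\ref{kirch}), $|G_L|=e^{-S_L}/(L|z|)\le Te^{-S_L}$. \qed
\end{pf}

Energies outside $[-1,E_+]$ contribute $O(\eta)$ to Eq.~(\ref{parseval}). Indeed, the sum over $x$ is $\|G[x,H]G\delta_0\|^2$, which is at most $C\,\mathrm{dist}(E,[0,4J_+])^{-4}$. By stationarity,
\[
\sum_{L\ge0}\av{\Theta_L}=\eta^2\sum_{x\ge1}\frac{x(x+1)}2\av{|G(0,x;z)|^2}.
\]
Therefore
\begin{equation}
M(T)\le C+CT\int_{-1}^{E_+}\sum_{L\ge0}\av{\Theta_L}\,dE .
\label{MTheta}
\end{equation}
For $E\le\eta$, Lemma~\ref{L1} bounds the sum by $C|z|^{-1/2}$, and these energies contribute $O(T)$. For $\eta\le E\le E_+$ we have $\mu\ge c/T$, so the lengths $L>C_1T\ln T$ add at most $1$ to the sum if $C_1$ is large.

For the remaining lengths, integration by parts gives
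\[
S_L-L\gamma(z)=-\int_0^\infty\big[\cN_L(E')-LN(E')\big]\operatorname{Re}\frac{z}{E'(E'-z)}\,dE' .
\]
By the hypothesis and Eq.~(\ref{count}), the root mean square of the bracket is at most $C\min(1,L\sqrt{E'})+C\sqrt{E'}L^{(1+\beta)/2}$. We use Minkowski's inequality and split the integral at $E/2$ and $2E$. This gives
\[
\|S_L-L\gamma(z)\|_2\le C\ln T\,\big(1+\sqrt E\,L^{(1+\beta)/2}\big).
\]
Equation~(\ref{thouless}) shows that $\gamma(z)\ge\gamma(E)\ge cE$. Choose $L_0=C\ln T/E\ge2$ so that $L_0\gamma(z)\ge8\ln T$. For $L\ge L_0$, either $S_L\ge L\gamma(z)/2$ and then $\Theta_L\le CT^{-4}$, or we use $\Theta_L\le1$ and Chebyshev's inequality. Thus
\[
\av{\Theta_L}\le CT^{-4}+C\ln^2T\,\frac{1+EL^{1+\beta}}{E^2L^2}.
\]
Sum this up to $C_1T\ln T$, and use $\Theta_L\le1$ below $L_0$. We find $\sum_L\av{\Theta_L}\le CT^\beta\ln^3T/E$. Inserting this in Eq.~(\ref{MTheta}) proves the theorem. \qed

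\section{Ferromagnetic Heisenberg chain with correlated disorder}\label{s4}

The couplings of~\cite{Moura,VMO} are a constant plus a sum with random phases,
\begin{equation}
g_l\propto\sum_{j=1}^{P/2}j^{-\beta/2}\cos(2\pi jl/P+\phi_j).
\label{phases}
\end{equation}
Normalize it to unit variance and let $P\to\infty$. For $0\le\beta<1$ the limit is the centered stationary Gaussian sequence with spectral density proportional to $|q|^{-\beta}$ on $[-\pi,\pi]$. From now on $g$ is this sequence.\footnote{Ref.~\cite{VMO} prints $\pi jl/P$, which cuts the spectrum off at $|q|=\pi/2$. The lower bound on $\alpha$ and part (b) of Theorem~\ref{T3} use only Eq.~(\ref{cov}). The disproof of the conjecture therefore covers that version too.}

No fixed shift keeps an infinite Gaussian sequence positive, so we saturate the large values and put $r_l=f(g_l)$. We assume that $f\in C^2$, that $f,f',f''$ are bounded, and that $\inf f>0$, $f'>0$ and $\av{f(g_l)}=1$. An example, up to the unit of time, is $J_l=J_0-\Delta\tanh(g_l/\Delta)$ with $J_0>\Delta>0$.

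We also allow ordered stretches, as in L\'evy-type media~\cite{Zakeri}. Fix $-1<\sigma<1$. For every $x\in\mathbb Z$ and $j\ge0$, independently of everything else, declare the interval $[x,x+2^j)$ \emph{ordered} with probability $\zeta2^{-j(2-\sigma)}$. We take $\zeta\ge0$ so small that $\zeta\sum_j2^{-j(1-\sigma)}\le1/100$. Let $\chi_l=0$ if $l$ lies in an ordered interval, let $\chi_l=1$ otherwise, and set
\begin{equation}
r_l=1+\chi_l\,[f(g_l)-1].
\label{model}
\end{equation}
This chain is stationary and ergodic. The purely Gaussian model is the case $\zeta=0$.

The density of states of a finite chain is a sum of delta functions, so its variance requires a resolution, which~\cite{VMO} leaves open. We use a fixed relative resolution, as fine as one likes. For any smooth $\varphi\ge0$ of unit integral and compact support in $(0,\infty)$, let
\begin{equation}
D_L(E)=\frac1{LE}\sum_j\varphi(E_j/E),\qquad\rho_F(E)^2=\Var D_L(E).
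\end{equation}

\begin{thm}\label{T3}
Consider the chain (\ref{model}) with $0\le\beta<1$.

(a) The hypothesis of Theorem~\ref{T1} holds, and
\[
\alpha=\frac{3-2\beta}{3-\beta}\quad\text{if }\zeta=0,\qquad
\alpha=\max\Big\{\frac{3-2\beta}{3-\beta},\,1+\sigma\Big\}\quad\text{if }\zeta>0 .
\]

(b) Suppose that $\zeta=0$, or that $\beta>0$ and $\sigma\le\beta$. For each sufficiently small $E>0$, and all $L$ large enough depending on $E$,
\[
\rho_F(E)\asymp L^{(\beta-1)/2}E^{-1/2}.
\]
The upper bound holds for all $E>0$.

(c) If $\beta=0$, $\zeta>0$ and $\sigma>0$, the hypotheses of Theorem~\ref{T2} hold with $\sigma$ in place of $\beta$.
\end{thm}

Parts (a) and (c) show that the exponents in Theorems~\ref{T1} and~\ref{T2} cannot be improved.

To test the conjecture, remove the overall factor $L^{(\beta-1)/2}$, which does not affect $\nu$. Then (b) and Eq.~(\ref{conj}) give $\rho_n(\omega)\asymp\omega^{-1/2}$ at low frequency. Hence
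\[
\tilde\Gamma(s)=\int\frac{s\,\rho_n(\omega)}{s^2+\omega^2}\,d\omega\asymp s^{-1/2},
\]
which predicts $\alpha=1/2$. By (a), \emph{the conjecture is false for every $0\le\beta<1$}. Reading $\rho_F$ as the variance, as in~\cite{Vainstein}, gives a nonintegrable $\rho_n$ instead.

Nor can a different formula in these exponents repair it. Fix $0<\beta<1$ and let $\sigma$ range over $(-1,\beta]$. The fluctuation density keeps the same dependence on both $E$ and $L$, while $\alpha$ takes every value in the interval (\ref{main}).

We now prove the theorem. We use the Gaussian Poincar\'e and concentration inequalities, and those of Hoeffding and Efron--Stein~\cite{BLM}. Let $\mathsf C$ be the covariance matrix of $L$ consecutive $g_l$, and $\mathbf 1=(1,\dots,1)$. Splitting the spectral integral at $|q|=1/L$ gives
\begin{equation}
\|\mathsf C\|\le CL^\beta,\qquad(\mathbf 1,\mathsf C\mathbf 1)\asymp L^{1+\beta}.
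\label{cov}
\end{equation}

\subsection{The localization length}

For a solution at energy $E=k^2$, put $v_l=J_l(\psi_{l+1}-\psi_l)/k$. The vector $(\psi_l,v_l)$ is propagated by
\[
B_l=\begin{pmatrix}1&0\\-k&1\end{pmatrix}\begin{pmatrix}1&kr_l\\0&1\end{pmatrix},
\qquad\cB_L=B_{L-1}\cdots B_1 .
\]
Let $\cM_L$ be the event that $\chi_l=0$ for at most $L/50$ of the bonds $1,\dots,L$.

\begin{lem}\label{L2}
For $0<E\le E_+$ and any $\chi$ in $\cM_L$, the average over $g$ satisfies
\[
\av{\|\cB_L\|^{-1}}_g\le Ce^{-cLk^{2-\beta}}+e^{-cL^{1-\beta}}.
\]
\end{lem}

The proof uses a spectral gap in a unitary representation of $SL(2,\mathbb R)$, an idea taken from~\cite{SVW,Goldsheid}. We apply it on the scale of the wavelength.

\begin{pf}
\emph{Independent block variables.} Divide the bonds into consecutive blocks of $n=\max(1,\lfloor c_0/k\rfloor)$ bonds, with $c_0$ small and fixed. Suppose that a sequence $u$ has the constant value $a_i$ on block $i$. Then $\|u(\cdot+j)-u\|^2\le4\min(j,n)\sum a_i^2$. For $0<\beta<1$ we have $|q|^\beta\le C\sum_{j\ge1}j^{-1-\beta}|e^{ijq}-1|^2$, and so
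\[
\int|q|^\beta|\hat u(q)|^2dq\le Cn^{1-\beta}\sum a_i^2 .
\]
This is also true for $\beta=0$. By duality, the covariance of $g$ dominates that of a field which is constant on blocks, with independent values of standard deviation $\lambda=c\,n^{-(1-\beta)/2}\le1$. We may therefore write $g_l=g_l'+s_i$ on block $i$. Here the $s_i$ are independent normal variables of variance $\lambda^2$, and $g'$ is an independent centered Gaussian field with covariance at most that of $g$.

By Gaussian concentration and Eq.~(\ref{cov}), $\sum_{l\le L}g_l'^2\le4L$ except with probability $e^{-cL^{1-\beta}}$. Fix such a $g'$. Call a bond active if $\chi_l=1$ and $|g_l'|\le20$; at most $3L/100$ bonds are inactive. Group the blocks in threes, and call a group good if each of its blocks has at least $n/2$ active bonds. At least $L/(4n)-2$ groups are good.

\emph{One good group.} Let $\Psi(s_1,s_2,s_3)$ be its transfer matrix. Since $nk\le C$, this map and its first two derivatives are bounded. If $(a_l,b_l)$ is the second row of the product of the matrices preceding $B_l$ in the group, then
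\[
\Psi^{-1}\frac{\partial\Psi}{\partial r_l}=k\begin{pmatrix}a_lb_l&b_l^2\\-a_l^2&-a_lb_l\end{pmatrix}.
\]
For $l<m$, the number $W_{lm}=a_lb_m-a_mb_l$ is minus the lower left entry of $B_{m-1}\cdots B_l$. By multilinearity and Vandermonde's formula, the Jacobian of $\Psi$ is a fixed multiple of
\begin{equation}
k^3\sum_{l_1,l_2,l_3}W_{l_1l_2}W_{l_1l_3}W_{l_2l_3}\prod_{i=1}^3\chi_{l_i}f'(g'_{l_i}+s_i),
\label{jac}
\end{equation}
where $l_i$ runs over block $i$.

If $k\le c_0$, then $W_{lm}=k(m-l)[1+O(c_0)]$, so all terms are nonnegative. The active bonds alone make (\ref{jac}) at least $c(kn)^6\ge c$ at $s^0=0$. If $k>c_0$, then $n=1$ and the product of the $W$'s is $k^3(2-k^2r_{l_2})$. The values of $k^2r_{l_2}$ at $s_2=0$ and $s_2=\lambda$ differ by at least $c$. So (\ref{jac}) has modulus at least $c$ at one of the points $s^0=0$ and $s^0=(0,\lambda,0)$.

Let $\mathcal U_h$ be the ball of radius $h$ about the identity in a left-invariant Riemannian metric on $SL(2,\mathbb R)$. The density of $s$ is at least $c\lambda^{-3}$ within distance $\lambda$ of $s^0$. By the inverse function theorem, the law of $\Psi$ therefore dominates a fixed multiple of the normalized Haar measure on $\Psi(s^0)\,\mathcal U_h$, with $h=c\lambda$.

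\emph{The gap.} Let $U(B)u=u\circ B^{-1}$, a unitary action on $L^2(\mathbb R^2)$. For a unit vector $u$, let $\bar u$ be the mean of $U(B)u$ over $\mathcal U_h$. Then $\varrho^2=1-\|\bar u\|^2$ is the mean of $\|U(B)u-\bar u\|^2$. For $B,B'\in\mathcal U_{h/2}$,
\[
\|U(B')u-u\|\le\|U(BB')u-\bar u\|+\|U(B)u-\bar u\|.
\]
Averaging over $B$ and using the two-sided invariance of Haar measure bounds the left side by $C\varrho$. Any fixed matrix is a product of at most $C/h$ such factors $B'$. It therefore changes the probability measure $|u|^2$ by at most $C\varrho/h$ in total variation.

Apply this to the rotations by multiples of $\pi/4$ and to $\mathrm{diag}(2,1/2)$. The sector $|x_2|\le|x_1|$ has mass at least $1/2-C\varrho/h$. Its image $|x_2|\le|x_1|/4$ has four disjoint rotated copies, and so has mass at most $1/4+C\varrho/h$. Thus $\varrho\ge ch$. For a good group we conclude that $\|\av{U(\Psi)}_s\|\le1-c\lambda^2$.

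The groups are independent given $g'$, and $\lambda^2/n\asymp k^{2-\beta}$. Hence $\|\av{U(\cB_L)}_s\|\le Ce^{-cLk^{2-\beta}}$. Finally, the normalized indicator $u$ of the unit disc satisfies $(u,U(B)u)\ge\|B\|^{-1}$, which proves the lemma. \qed
\end{pf}

We need to pass from $E$ to $z$. For a solution at energy $z$ with flux $j_l=J_l(\psi_l-\psi_{l+1})$,
\[
(H_L-z)\psi=j_0\delta_1-j_L\delta_L .
\]
Invert $H_L-z$ and evaluate at the two ends. This shows that the matrix taking $(\psi_1,j_0)$ to $(\psi_L,j_L)$ has norm at most $CT^2/|G_L|$.

The entries of this matrix are polynomials in $z$. They have only real zeros, because a zero is an eigenvalue of a self-adjoint boundary problem. Their moduli at $E$ are thus no larger than at $z$. Rescaling the flux costs a factor $C/k$, so $\|\cB_L\|\le CT^3/|G_L|$ for $\eta\le E\le E_+$. Lemma~\ref{L1} then gives
\begin{equation}
\Theta_L\le\min(1,CT^8\|\cB_L\|^{-2})\le CT^4\|\cB_L\|^{-1}.
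\label{ThetaB}
\end{equation}

\subsection{The diffusion exponent}

\emph{Lower bounds.} Given $\chi$, the mean of $K_L$ does not depend on $\chi$, and $|\partial K_L/\partial g_l|\le CL$. The Poincar\'e inequality and Eq.~(\ref{cov}) give $\Var K_L\le CL^{3+\beta}$, so Theorem~\ref{T1} applies.

If $\zeta>0$, let $R=C_2T$. An ordered interval contains $[-R,R]$ with probability at least $cT^{\sigma-1}$. On this event, the Taylor series of $e^{-itH}\delta_0$ agrees with that of the uniform chain up to order $R-1$. For large $C_2$, the two packets thus differ by at most $e^{-T}$ in norm for $t\le T$. At large $t$ the uniform packet has a fixed fraction of its weight at $|x|\ge t$. Hence $M(T)\ge cT^{1+\sigma}$.

\emph{Upper bound.} Fix a small $\epsilon>0$. An ordered interval longer than $L^{1-\epsilon}$ meets $[1,L]$ with probability at most $CL^{\sigma-1+3\epsilon}$. The shorter intervals cover each bond with probability at most $1/100$, independently for bonds more than $L^{1-\epsilon}$ apart. Hoeffding's inequality, applied to residue classes, shows that they cover more than $L/50$ bonds with probability at most $Le^{-cL^\epsilon}$. Thus
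\begin{equation}
\mathrm{Prob}(\cM_L^c)\le CL^{\sigma-1+3\epsilon},
\label{mask}
\end{equation}
and this probability is zero if $\zeta=0$.

Let $\kappa=T^{-1/(3-\beta)}$ and $\ell(E)=\max(|E|,\kappa^2)^{\beta/2-1}$. In Eq.~(\ref{parseval}) it suffices to consider $-1\le E\le E_+$ and, by stationarity, $x>0$.

First take $x\le T^\epsilon\ell(E)$. We have $\eta\sum_x|G(0,x;z)|^2=\im G(0,0;z)$. For $s\ge\eta$, Eq.~(\ref{count}) gives
\[
\int_{-s}^s\av{\im G(0,0;z)}\,dE\le C\int\frac{s\,dN(E')}{s+E'}\le C\sqrt s .
\]
Summing over dyadic $s\ge\kappa^2$, this part of $M(T)$ is at most
\[
CT^{2\epsilon}\sum_ss^{\beta-3/2}\le CT^{2\epsilon}\kappa^{2\beta-3}.
\]

Now take $x>T^\epsilon\ell(E)$. If $E\le\kappa^2$, then $\mu\ge c/\ell(E)$ in Lemma~\ref{L1}, and the contribution is smaller than any power of $T$. If $E>\kappa^2$, the same lemma lets us discard $x>C_1T\ln T$. For the other $x$, let $L$ be the power of two with $L<x\le2L$, so that $\eta^2|G(0,x;z)|^2\le\Theta_L$.

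On $\cM_L$, Eq.~(\ref{ThetaB}) and Lemma~\ref{L2} again make the contribution smaller than any power of $T$. On $\cM_L^c$, which does not depend on $E$, we use $(\eta/\pi)\int\sum_x|G(0,x;z)|^2dE=1$. By Eq.~(\ref{mask}) this last part is at most
\[
C\sum_{L\ \mathrm{dyadic},\ L\le C_1T\ln T}L^2\,\mathrm{Prob}(\cM_L^c)\le CT^{1+\sigma+4\epsilon},
\]
and it is absent if $\zeta=0$. Since $\epsilon$ is arbitrary, (a) follows.

\subsection{The fluctuation density}

Let $\Phi=\sum_j\varphi(E_j/E)=LE\,D_L(E)$. We must show that $\Var\Phi\asymp EL^{1+\beta}$. Let $\nu_l$ be the spectral measure of $H_L$ in the vector $J_l(\delta_{l+1}-\delta_l)$. Then
\[
\frac{\partial\Phi}{\partial r_l}=-\frac1E\int\varphi'(x/E)\,d\nu_l(x).
\]
Cut the bond $l$, and let $m^\pm$ be the Green functions at energy $-\kappa^2$ at the two new ends. The rank-one formula gives $\int d\nu_l/(x+\kappa^2)=J_l-1/(r_l+m^-+m^+)$. Subtracting this from its limit as $\kappa\to0$,
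\begin{equation}
\int\frac{\kappa^2\,d\nu_l(x)}{x(x+\kappa^2)}=\frac1{r_l+m^-+m^+}\le C\kappa ,
\label{stieltjes}
\end{equation}
where $m^\pm\ge c/\kappa$ by operator comparison. The same holds in the infinite chain. Taking $\kappa^2=E$ gives $|\partial\Phi/\partial r_l|\le C\sqrt E$.

The Poincar\'e inequality now bounds the variance at fixed $\chi$ by $CEL^{1+\beta}$. By the Efron--Stein inequality, the variance of the conditional mean is at most
\[
C\zeta E\sum_j(L+2^j)\,2^{-j(2-\sigma)}\min(2^j,L)^2\le CEL^{1+\beta}
\]
under the assumptions of (b). This proves the upper bound.

For the lower bound, let $a_l=\av{\partial\Phi/\partial g_l}$. Approximating $\varphi'$ by polynomials shows that, far from both ends, $a_l$ tends to
\[
a=-\frac1E\int\varphi'(x/E)\,d\bar\nu(x),\qquad\bar\nu=\av{\chi_0f'(g_0)\,\nu_0},
\]
with $\nu_0$ taken in the infinite chain. By Eq.~(\ref{mvar}) and its mirror image, $\kappa m^\pm\to1$ in mean square as $\kappa\to0$. So Eq.~(\ref{stieltjes}) shows that the Stieltjes transform of $d\bar\nu/x$ at $-\kappa^2$ is asymptotic to $b/(2\kappa)$, where $b=\av{\chi_0f'(g_0)}>0$.

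This is the transform of $b\,dx/(2\pi\sqrt x)$. The continuity theorem for Stieltjes transforms, applied after rescaling $x$ by $E$, gives
\[
a\sim\frac{b\sqrt E}{4\pi}\int\frac{\varphi(x)}{\sqrt x}\,dx\qquad(E\to0).
\]
At fixed $E$ we have $\sum_l(a_l-a)^2=o(L)$. Gaussian integration by parts and Eq.~(\ref{cov}) then give
\[
\mathrm{Cov}\Big(\Phi,\sum_lg_l\Big)=\sum_{l,m}a_l\mathsf C_{lm}=a\,(\mathbf 1,\mathsf C\mathbf 1)+o(L^{1+\beta}).
\]
By the Cauchy--Schwarz inequality, $\Var\Phi\ge ca^2L^{1+\beta}$ for large $L$. This proves (b).

\subsection{Optimality of the upper bound}

Let $\beta=0$, so that the $g_l$ are independent. We have $\gamma(E)=\lim\av{\ln\|\cB_L\|}/L$ and $\ln\|\cB_L\|\ge0$. Lemma~\ref{L2}, Jensen's inequality and Eq.~(\ref{mask}) therefore give $\gamma(E)\ge cE$.

It remains to bound $\Var\cN_L(E)$, which vanishes for $E>E_+$. For small $k$, write $(\psi_l,v_l)\propto(\cos\theta_l,-\sin\theta_l)$ for the solution started at a free end. Expanding $B_l$ gives the phase recursion~\cite{PF}
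\[
\theta_{l+1}=\theta_l+k+kw_l\sin^2\theta_l+O(k^2).
\]
Given $\chi$, the terms $w_l\sin^2\theta_l$ are bounded martingale differences. By Sturm's oscillation theorem, the level count $\cN_I$ of a segment $I$ is its total phase divided by $\pi$, up to a bounded error. Hence, for every $\chi$,
\begin{equation}
\|\cN_I(E)-k|I|/\pi\|_2\le C(1+k\sqrt{|I|}+k^2|I|)\le C(1+E|I|).
\label{phase}
\end{equation}
For $k$ bounded away from zero this is trivial.

We apply the Efron--Stein inequality to two kinds of independent variables. Let $n_0=\lceil1/E\rceil$. For each cell of $n_0$ bonds, one variable collects its $g_l$ and the status of all intervals of length at most $n_0$ that start in it. Resampling it changes the couplings only in a segment of length $2n_0$. Cutting that segment out and using Eq.~(\ref{phase}), we see that $\cN_L$ changes by at most $C$ in root mean square. These variables contribute $C(1+EL)$.

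The status of each longer interval is a variable of its own. Resampling changes it with probability at most $2\zeta2^{-j(2-\sigma)}$. By Eq.~(\ref{phase}), these variables contribute at most
\[
C\sum_{2^j>n_0}(L+2^j)\,2^{-j(2-\sigma)}\big[1+E\min(2^j,L)\big]^2\le C(1+E^2L^{1+\sigma}).
\]
Together, $\Var\cN_L(E)\le C(1+EL^{1+\sigma})$. This proves (c) and completes the proof of Theorem~\ref{T3}. \qed

\subsection{Remarks}

The correct Langevin exponent follows from (a). Equation~(\ref{GLE}) gives $M(T)=2\av{A^2}/[s(s+\tilde\Gamma(s))]$ at $s=2/T$. Any memory that reproduces the Gaussian chain therefore has $\nu=-\beta/(3-\beta)$.

For $\beta\ge1$, the normalized sum (\ref{phases}) has $\av{(g_l-g_m)^2}\to0$ as $P\to\infty$. The limit is a uniform chain with a random coupling $J$, so $\alpha=2$, in agreement with~\cite{Moura}. Its density of states $1/(\pi\sqrt{E(4J-E)})$ again gives $\rho_F\asymp E^{-1/2}$. The conjecture thus fails in this limit as well.

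If broken bonds are admitted, no other choice of resolution can help. A chain of $L$ spins together with $L-2$ isolated spins has exactly the spectrum of $L-1$ isolated pairs with couplings $E_j/2$. In the second system a flipped spin never moves by more than one site.

\section{Conclusion}\label{s5}

Fluctuations of the spectrum control the diffusion of spin waves through the two optimal inequalities (\ref{main}), and the conjectured equality (\ref{conj}) does not hold. For the correlated Heisenberg chain we obtained $\alpha$ directly as a function of $\beta$. The motion is normal at $\beta=0$ and subdiffusive for $0<\beta<1$. With couplings bounded away from zero and infinity, the value $3/2$ is therefore not the asymptotic exponent of this model.

All these results concern the mean square displacement averaged over time and disorder; the exponent $1+\sigma$, in particular, comes from rare samples. We have not shown that the Gaussian chains with $\beta>0$ satisfy the variance condition of Theorem~\ref{T2}, and the proof of Theorem~\ref{T3} does not need it. It would be interesting to know whether bounds of this kind hold in higher dimensions, where the Thouless formula is not available.

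\end{document}
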